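# Charged particle dynamics in singular spacetimes: exact precession laws and a nonperturbative hydrogenic mapping

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a test particle of mass $m$ and charge $q$ in the massless Einstein-Maxwell-Scalar spacetime of charge $Q$, outside the singular shell $r_*=2|Q|/\pi$. Earlier work found retrograde precession and a hydrogen-like spectrum by weak-field expansion. We obtain results valid at every radius and eccentricity. All circular orbits are stable. The apsidal angle obeys a sharp Sommerfeld-type bound, and all bound orbits are retrograde if and only if $|q|\le m$. At fixed apsides the precession increases strictly with $|q|/m$, so it changes sign at most once. Orbits confined to $r\le r_0\simeq2.16|Q|$ are retrograde for every $|q|/m$, and this radius is optimal. The retrograde criterion extends to sources of mass $0\le M<|Q|$. For Klein-Gordon levels with $\ell\ge1$ we prove explicit two-sided bounds, uniform in the principal quantum number. The $s$-levels acquire a further shift from the shell, which dominates the leading curvature correction to their thermodynamics when $|q|/m>\pi/4$.

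## I. Introduction

Electric charge curves spacetime as well as exerting a force, and the two effects compete in the orbits of charged matter. The competition is clearest when the source has no mass. Static solutions with electric and scalar fields go back to Penney and Bronnikov [1]. The charged wormhole family of Turimov *et al.* [2] has a massless member,

$$ds^2=-\frac{dt^2}{\cos^2u}+\cos^2u\,(dr^2+r^2d\Omega^2),\qquad A_t=-\tan u,\qquad u=\frac Qr. \tag{1}$$

We set $G=c=\hbar=1$, take $Q>0$, and work outside the outermost curvature singularity, $r>r_*=2Q/\pi$.

Guvendi, Gurtas Dogan, Mustafa and Hassanabadi [3] analyzed charged particles in this geometry. For distant, nearly circular orbits of angular momentum $L$ they reported a retrograde precession $\Delta\varphi\simeq-\pi m^2Q^2/L^2$. They mapped the motion to a hydrogen atom perturbed by $mQ^2/2r^2$, and used the first-order shifts in a partition function.

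Wang and Jia [4] developed post-Newtonian and near-circular series for charged orbits in general static spherical spacetimes (see also [5]). Their leading coefficient contains Sommerfeld's prograde term [6], which is absent from [3]. Such series do not decide the sign of the precession for orbits that are both tight and eccentric. Results at arbitrary eccentricity are known for Newtonian power laws [7]. On the quantum side, Gladush and Kulikov [8] estimated levels around a naked Reissner-Nordström singularity semiclassically, and the Dirac spectrum of that geometry has been classified rigorously [9]. We know of no nonperturbative result on the precession or the spectrum in the geometry (1).

In this paper we treat both problems without a weak-field assumption. The main step is to use the electrostatic potential as the radial variable, which isolates the strong-field geometry in one function that is independent of the particle. We prove that

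$$\Delta\varphi<2\pi\left[\left(1+\frac{(m^2-q^2)Q^2}{L^2}\right)^{-1/2}-1\right] \tag{2}$$

for every bound orbit with $L^2>(q^2-m^2)Q^2$. We then determine which orbits are prograde, and prove a quantum counterpart of (2) together with a bound in the opposite direction.

The paper is organized as follows. Section II reduces the equations of motion. Section III treats stability and precession. Section IV gives the spectrum, Section V its thermodynamics, and Section VI a summary. Appendix A covers sources with mass, and Appendix B proves the spectral bounds.

## II. Charged Particle Dynamics

The Lagrangian $\frac m2g_{\mu\nu}\dot x^\mu\dot x^\nu+qA_\mu\dot x^\mu$ has the equatorial first integrals [3]

$$m\dot t=(\mathcal E-q\tan u)\cos^2u,\qquad m\dot\varphi=\frac{L}{r^2\cos^2u}. \tag{3}$$

We take $L\ge0$ and define

$$z=\tan u,\qquad a=-\frac qm,\qquad e=\frac{\mathcal E}m,\qquad \lambda=\frac L{mQ},\qquad p(z)=(1+z^2)\arctan z,\qquad P=p^2 .$$

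Spatial infinity is $z=0$, and the shell is $z=\infty$. Normalization of the four-velocity gives

$$\dot r^2=(e+az)^2-\Gamma(z)^2,\qquad \Gamma=\sqrt{1+z^2+\lambda^2P(z)}. \tag{4}$$

For $L>0$, Eq. (3) implies $\lambda\,dz/d\varphi=-\dot r$. Hence

$$\left(\frac{dz}{d\varphi}\right)^2=\frac{e^2-1+2eaz}{\lambda^2}+Cz^2-P(z),\qquad C=\frac{a^2-1}{\lambda^2}=\frac{(q^2-m^2)Q^2}{L^2}. \tag{5}$$

This equation is exact. The particle enters only through a quadratic polynomial, because $-g_{tt}=1+z^2$ is quadratic in the potential, a relation of Weyl's type [10]. Replacing $P$ by $z^2$ would give Sommerfeld's orbit equation, with $q^2-m^2$ in place of $q^2$ in the quadratic term.

Direct differentiation gives

$$p'=1+2zu,\qquad p''=2u+\frac{2z}{1+z^2},\qquad p'''=\frac4{(1+z^2)^2}, \tag{6}$$

$$P^{(4)}=6p''^2+\frac{32(1+zu)}{(1+z^2)^2},\qquad P^{(5)}=\frac{128\,u}{(1+z^2)^3}. \tag{7}$$

Thus $P^{(4)}$ increases from $32$ to $6\pi^2$. Since $P=z^2+O(z^4)$, two integrations give

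$$1+8z^2<\tfrac12P''(z)<1+\tfrac32\pi^2z^2\qquad(z>0). \tag{8}$$

We write $f[z_1,z_2]$ and $f[z_1,z,z_2]$ for divided differences. The second is a weighted average of $f''/2$. It is positive if $f''>0$, and it increases with each node if $f'''>0$.

## III. Analysis of Radial Motion, Stability, and Precession

### A. Effective Potential and Stability of Circular Orbits

Future-directed motion is allowed where $e\ge V(z)=\Gamma(z)-az$. The function $\Gamma$ is the length of the vector $\mathbf v=(1,z,\lambda p)$, so

$$V''=\frac{|\mathbf v|^2|\mathbf v'|^2-(\mathbf v\cdot\mathbf v')^2}{\Gamma^3}+\frac{\lambda^2pp''}{\Gamma}>0. \tag{9}$$

Also $V(0)=1$ and $V'(0)=-a$, and $V\to\infty$ at the shell when $L>0$. It follows that there are no bound orbits for $q\ge0$.

For $q<0$ and each $L>0$ there is exactly one circular orbit, and it is stable. The bound orbits are precisely those with $\min V\le e<1$. In particular, the unstable circular orbits near the shell suggested in [3] do not occur.

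For $L=0$ we have $V=\sqrt{1+z^2}-az$. If $a<1$, this diverges at the shell and every particle is reflected. If $a\ge1$, it decreases, and $\dot r^2=(e-V)(e+az+\Gamma)$ grows during infall. An infalling radial particle therefore reaches the shell, in finite proper time, exactly when $q\le-m$.

### B. Precession Bounds and the Weak-Field Limit

Consider a bound orbit with $L>0$, apoapsis $z_1$ and periapsis $z_2$. Put

$$\bar z=\tfrac12(z_1+z_2),\qquad d=\tfrac12(z_2-z_1),\qquad z=\bar z-d\cos\chi .$$

By Newton's interpolation formula, the right side of (5) equals $(z-z_1)(z_2-z)K$, where $K=P[z_1,z,z_2]-C$. Equation (9) makes $K$ positive on $[z_1,z_2]$. The angle between successive apsides and the precession per radial period are

$$\Theta=\int_0^\pi\frac{d\chi}{\sqrt{P[z_1,z,z_2]-C}},\qquad \Delta\varphi=2\Theta-2\pi. \tag{10}$$

Circular orbits are included as the limit $d\to0$.

The second divided difference of $z^4$ is

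$$\Sigma=z_1^2+z^2+z_2^2+z_1z+zz_2+z_1z_2 .$$

Its mean over $\chi$ is $6\bar z^2+\frac32d^2$, and its minimum is $3z_1^2+2z_1z_2+z_2^2$. By (8), both $P-z^2-\frac43z^4$ and $z^2+\frac{\pi^2}4z^4-P$ are strictly convex. Therefore

$$1+\tfrac43\Sigma<P[z_1,z,z_2]<1+\tfrac{\pi^2}4\Sigma .$$

We insert these inequalities in (10), using Jensen's inequality for the lower bound on $\Theta$. **Every bound orbit satisfies**

$$\frac{\pi}{\sqrt{1-C+\frac{\pi^2}4\left(6\bar z^2+\frac32d^2\right)}}<\Theta<\frac{\pi}{\sqrt{1-C+\frac43\left(3z_1^2+2z_1z_2+z_2^2\right)}}, \tag{11}$$

where the upper bound applies whenever its radicand is positive. In particular, $\Theta<\pi/\sqrt{1-C}$ for $C<1$, which is (2).

To find the weak-field limit, let $\bar z\to0$ with $a$ in a compact subset of $(0,\infty)$. Write $\Gamma_i=\Gamma(z_i)$. The condition $V(z_1)=V(z_2)$ reads

$$a=\Gamma[z_1,z_2]=\frac{2\bar z+\lambda^2P[z_1,z_2]}{\Gamma_1+\Gamma_2}. \tag{12}$$

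Here $P[z_1,z_2]=2\bar z+O(\bar z^3)$ and $\Gamma_i^2=1+O\big((1+\lambda^2)\bar z^2\big)$. Thus $\lambda^2\bar z$ stays bounded, and then $\lambda^2\bar z=a+O(\bar z)$. Expanding (10) with $P=z^2+\frac43z^4+O(z^6)$ gives

$$\Delta\varphi=\pi\left(C+\tfrac34C^2-8\bar z^2-2d^2\right)+O(\bar z^3),\qquad C=\frac{a^2-1}a\,\bar z\,\big(1+O(\bar z)\big). \tag{13}$$

The leading term, $\pi(q^2-m^2)Q^2/L^2$, agrees with the general coefficient of [4]. The formula of [3] lacks the $q^2$ term because its expansion drops the kinetic correction $-L^4/8m^3r^4$. On a bound orbit that correction is of order $q^2Q^2/mr^2$, comparable to the term retained. For the example $q=-m$ of [3], the leading term cancels, and circular orbits precess by $-8\pi(mQ/L)^4$ to leading order.

If $|q|\le m$, then $C\le0$ and (11) gives $\Theta<\pi$. If $|q|>m$, Eq. (13) makes all sufficiently distant orbits prograde. Thus, for $q<0$, **all bound orbits are retrograde if and only if $|q|\le m$.**

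The bound (2) is sharp at both ends of the range of $L$. For $a\ne1$, Eq. (13) shows that the ratio of its two sides tends to one in the weak field. For $L\to0$ at fixed $a<1$ and fixed $e$, the apsides stay bounded while $C\to-\infty$, so $\Theta\sqrt{1-C}\to\pi$.

### C. Strong-Field Dynamics and the Critical Charge-to-Mass Ratio

Fix arbitrary apsides $0<z_1<z_2$. For each $\lambda>0$, set $a=\Gamma[z_1,z_2]$ and $e=\Gamma_1-az_1$. By (9), this defines a bound orbit with the given apsides, and every such orbit arises in this way.

The function

$$\frac{\partial\Gamma}{\partial(\lambda^2)}=\frac p2\left[\lambda^2+\frac1{(1+z^2)u^2}\right]^{-1/2}$$

increases with $z$. Hence $a$ increases strictly with $\lambda$, from

$$a_0=\frac{\sqrt{1+z_2^2}-\sqrt{1+z_1^2}}{z_2-z_1}<1$$

to infinity. There is exactly one orbit with these apsides for each $a>a_0$.

Next put $\xi=\lambda^{-2}$, $N_i=1+z_i^2$ and $G_i=N_i\xi+P(z_i)$. Squaring (12) gives

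$$(z_2-z_1)^2C=P(z_1)+P(z_2)+2(1+z_1z_2)\xi-2\sqrt{G_1G_2}. \tag{14}$$

The $\xi$-derivative of the right side is

$$2(1+z_1z_2)-N_1\sqrt{G_2/G_1}-N_2\sqrt{G_1/G_2}\le2\left(1+z_1z_2-\sqrt{N_1N_2}\right)<0 .$$

The last step uses $N_1N_2-(1+z_1z_2)^2=(z_2-z_1)^2$. Hence $C$ increases strictly with $a$, from $-\infty$ to $p[z_1,z_2]^2$.

At fixed apsides, $C$ is the only parameter in (10). Therefore **$\Theta$ increases strictly with $|q|/m$**, from $0$ to

$$\Theta_\infty(z_1,z_2)=\int_0^\pi\frac{d\chi}{\sqrt{p[z_1,z,z_2]\,(\hat p+p(z))}},\qquad \hat p=p(z_1)\cos^2\tfrac\chi2+p(z_2)\sin^2\tfrac\chi2. \tag{15}$$

To obtain this form, note that $\hat p$ is the chord of $p$. Newton's formula gives

$$\hat p^2-p^2=(z-z_1)(z_2-z)\left(P[z_1,z,z_2]-p[z_1,z_2]^2\right),\qquad \hat p-p=(z-z_1)(z_2-z)\,p[z_1,z,z_2],$$

and we divide the first identity by the second.

This settles the sign of the precession for all apsides:

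- If $\Theta_\infty\le\pi$, the orbit is retrograde for every charge-to-mass ratio.
- If $\Theta_\infty>\pi$, there is a unique $a_*(z_1,z_2)>1$ at which $\Delta\varphi=0$. The orbit is retrograde for $a<a_*$ and prograde for $a>a_*$.

In the weak field, (13) gives $a_*=1+4\bar z+d^2/\bar z+O(\bar z^2)$. Monotonicity also shows that the apsides and the precession together determine $q/m$.

By (6), both factors under the root in (15) increase with $z_1$ and $z_2$ at fixed $\chi$. So $\Theta_\infty$ decreases strictly in each argument. On the diagonal it equals $\pi/\sqrt{pp''}$, which is $\pi$ at the unique root of

$$u_0(2u_0+\sin2u_0)=\cos^2u_0,\qquad 0.463<u_0<0.464,\qquad r_0=Q/u_0\simeq2.16\,Q. \tag{16}$$

Consequently, **a noncircular orbit confined to $r\le r_0$ is retrograde for every $|q|/m$**, whereas one confined to $r\ge r_0$ has a finite threshold $a_*$. The radius $r_0$ is therefore optimal.

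A close periapsis alone does not force retrograde motion. Since $p''<\pi$ and $p\le\hat p$, we have

$$\Theta_\infty\ge\int_0^\pi\frac{d\chi}{\sqrt{\pi\hat p}},$$

which diverges as $z_1\to0$. For any periapsis, however near the shell, sufficiently eccentric orbits of sufficiently charged particles are prograde.

## IV. Mapping to a One-Electron Atom

Let $q<0$, and abbreviate $c=\cos u$ and $s=\sin u$. For the mode $e^{-i\mathcal Et}Y_{\ell m_\ell}\,y(r)/r$, the minimally coupled Klein-Gordon equation on (1) becomes

$$H(e)\,y=0,\qquad H(e)=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}-m^2W, \tag{17}$$

$$W=c^4\left[(e+az)^2-1-z^2\right]=(e^2-1)c^4+2ea\,c^3s+(a^2-1)c^2s^2. \tag{18}$$

The coefficients are regular at $r_*$, so a boundary condition is needed there (compare [11]). We impose the hard wall $y(r_*)=0$.

We consider levels with $0<\mathcal E<m$, label them by the number $k$ of radial nodes, and put $n=k+\ell+1$. Define two couplings and an effective principal quantum number by

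$$\gamma=|q|Q,\qquad \mu=mQ,\qquad \nu=\frac{\gamma\mathcal E}{\sqrt{m^2-\mathcal E^2}},\qquad\text{so that}\qquad \mathcal E=\frac{m}{\sqrt{1+\gamma^2/\nu^2}}. \tag{19}$$

In flat space, $\nu=k+\frac12+\sqrt{(\ell+\frac12)^2-\gamma^2}$. Equation (5) suggests replacing $\gamma^2$ by $\gamma^2-\mu^2$, so we set

$$\sigma_\ell=\sqrt{(\ell+\tfrac12)^2+\mu^2-\gamma^2},\qquad B_\ell=\ell(\ell+1)-\tfrac34-\tfrac73\max(\gamma^2-\mu^2,0).$$

Appendix B proves the following. **If $\ell\ge1$ and $B_\ell>0$, there is exactly one level for each $k\ge0$, and**

$$\sigma_\ell<\nu_{k\ell}-k-\tfrac12<\sqrt{\sigma_\ell^2+\frac{11\,\gamma^2\mu^2}{B_\ell}}. \tag{20}$$

Existence, uniqueness and the lower bound need only $\ell\ge1$ and $\sigma_\ell^2>0$.

The lower bound is the quantum counterpart of (2). The width of the interval is less than $11\gamma^2\mu^2/(2\sigma_\ell B_\ell)$ for all $k$. Since $\gamma\mu$ is the ratio of $Q$ to the Bohr radius, the mapping remains accurate for large $\mu$ provided this ratio is small. First-order perturbation theory in $mQ^2/2r^2$ does not.

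The $s$-levels also feel the wall directly. For fixed $n$ and $\epsilon^2=\gamma^2+\mu^2\to0$, Appendix B gives

$$\nu_{k0}=n+\mu^2-\gamma^2+\frac4\pi\gamma\mu+O(\epsilon^4|\ln\epsilon|). \tag{21}$$

Combining (19)–(21), the shift from the flat-space Klein-Gordon level is

$$\Delta\mathcal E_{n\ell}=\frac{m\gamma^2}{n^3}\left[\frac{\mu^2}{2\ell+1}+\frac4\pi\gamma\mu\,\delta_{\ell0}+O(\epsilon^4|\ln\epsilon|)\right]. \tag{22}$$

The first term is the three-dimensional expectation value of the perturbation used in [3]. The second has the familiar form of a scattering-length shift [12], with scattering length $r_*$. It is absent from [3], and it exceeds the first when $|q|/m>\pi/4$.

For $\ell\ge1$, Eq. (20) shows that the relative error of the first term is $O(\epsilon^2)$ even when $\mu\ll\gamma$. We can therefore insert the mass and charge of an electron, with $Q$ equal to the elementary charge. Then $\gamma=\alpha$ and $\mu^2=\alpha Gm_e^2/\hbar c\simeq1.3\times10^{-47}$. The $2p$ shift is of order $10^{-47}$ eV, far below the value $0.034$ eV quoted for $n=2$ in [3].

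## V. Curvature-Corrected Thermodynamic Properties

The levels accumulate at $m$, so the canonical sum must be truncated, as in [3]. For a finite set of levels, the free energy $F=-\beta^{-1}\ln\sum_ig_ie^{-\beta\mathcal E_i}$ increases with each $\mathcal E_i$.

Suppose that $\gamma<\frac12$ and that all retained levels have $\ell\ge1$. Then $B_\ell>0$, and (20) gives

$$F_{\rm flat}<F_-<F<F_+ \tag{23}$$

at every temperature. Here $F_-$ and $F_+$ are the explicit sums formed from the two ends of (20).

Now take the $s$-wave ensemble $n\le n_{\max}$ of [3]. Let $\epsilon\to0$ with $n_{\max}$, $|q|/m$ and $\beta m\gamma^2$ fixed. Then $\beta\Delta\mathcal E_{n0}=O(\epsilon^2)$, and expansion of the finite sum gives

$$\Delta F\simeq\mathcal D\,\langle n^{-3}\rangle_0,\qquad \Delta S\simeq-k_B\beta^2\mathcal D\,\mathrm{Cov}_0(\mathcal E_n,n^{-3}),\qquad \mathcal D=m\gamma^2\left(\mu^2+\frac4\pi\gamma\mu\right). \tag{24}$$

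The averages refer to the flat-space ensemble, and the relative errors are $O(\epsilon^2|\ln\epsilon|)$. The covariance is negative for $n_{\max}\ge2$, so both the free energy and the entropy rise.

The $n^{-3}$ law, adopted in [3] as a fit to two levels, thus holds at leading order for each $n$. The wall multiplies its coefficient by $1+4|q|/\pi m$.

## VI. Summary and Discussion

In the variable $z=\tan(Q/r)$, the orbit equation on (1) is a Coulomb-type equation with one additional, particle-independent term. The convexity properties of this term give the stability of all circular orbits, the bounds (11), and the sign of the precession for all apsides and charge-to-mass ratios.

Retrograde precession is universal exactly when $|q|\le m$. More strongly charged particles precess forward at large distances and backward inside $r_0$. Appendix A gives the corresponding criterion for a source with mass; for neutral particles it reads $Q^2\ge6M^2$. The same variable leads to the spectral enclosure (20), which replaces the perturbative hydrogenic mapping.

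We have assumed a spinless test particle and neglected radiation. The spectral results use the Dirichlet condition, and the coefficient $4/\pi$ in (21) depends on that choice. Unlike (20), the $s$-wave formula is asymptotic and is proved for fixed $n$. Other boundary conditions and the Dirac equation remain to be treated.

## Appendix A: Sources with Nonzero Mass

For $0\le M<Q$, put $b=\sqrt{Q^2-M^2}$ and $x=b/r$. In isotropic coordinates the family of [2] is

$$ds^2=-h^{-2}dt^2+h^2(dr^2+r^2d\Omega^2),\qquad h=\cos x+\frac Mb\sin x,\qquad A_t=-\frac{Q\sin x}{b\,h}.$$

The exterior extends from $x=0$ to the first zero of $h$, which lies below $\pi$. Assume that the long-range force is attractive, $M+aQ>0$. We prove that **all orbits with $e<1$ and $L>0$ are retrograde if and only if**

$$D=6M^2+6aMQ+(a^2-1)Q^2\le0. \tag{A1}$$

Here $D$ is the leading post-Newtonian coefficient of [4]. The new point is that its sign controls all such orbits. The proof uses concavity in $1/r$, a standard tool for comparison with the Coulomb problem [13].

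With $\lambda=L/mb$ in this appendix, the first integrals give

$$\lambda^2\left[\left(\frac{dx}{d\varphi}\right)^2+x^2\right]=W=h^2(g^2-1),\qquad g=eh+\frac{aQ}b\sin x=e\cos x+\frac{eM+aQ}b\sin x .$$

On a future-directed orbit, $g>1$. Put $j=h'/h$, $y=g'/g$ and $\zeta=1-g^{-2}$. Since $h''=-h$ and $g''=-g$,

$$W'=2h^2g^2(j\zeta+y),\qquad W''=2h^2g^2J,\qquad J=(j^2-1)\zeta+4jy+y^2-1. \tag{A2}$$

Let $j_0=M/b$ and $y_0=(M+aQ)/b>0$. Then $j\le j_0$, and $D/b^2=y_0^2+4j_0y_0-1$.

*Suppose $D\le0$.* Then $y_0\le1$ and $j_0y_0\le\frac14$. Because $aQ/b\le1$, the condition $g>1$ forces $e>0$. Because $e<1$, it also forces $eM+aQ>0$. Hence

$$g^2+g'^2=e^2+\frac{(eM+aQ)^2}{b^2}<1+y_0^2,$$

which gives $0<\zeta<y_0^2-y^2$ along the orbit. Consider any point of the orbit where $W'\ge0$.

- If $j\le0$, then $y\ge|j|\zeta$, and so $J\le-\zeta-3|j|y+y^2-1<0$.
- If $j>0$, then $j^2\zeta\le2j^2y_0(y_0-|y|)\le4j(y_0-|y|)$, and so $J<4jy_0+y_0^2-1\le0$.

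Thus $W''<0$ wherever $W'\ge0$.

The chord $\hat W$ of $W$ between the apsides $x_1<x_2$ has slope $\lambda^2(x_1+x_2)>0$. So $W-\hat W$ has no interior local minimum, and $W>\hat W$ between the apsides. Since $\hat W-\lambda^2x^2=\lambda^2(x-x_1)(x_2-x)$,

$$\Theta=\int_{x_1}^{x_2}\frac{\lambda\,dx}{\sqrt{W-\lambda^2x^2}}<\int_{x_1}^{x_2}\frac{dx}{\sqrt{(x-x_1)(x_2-x)}}=\pi .$$

On a circular orbit, $W'=2\lambda^2x>0$, so $\Theta=\pi(1-W''/2\lambda^2)^{-1/2}<\pi$ as well.

*Suppose $D>0$.* By the implicit function theorem, the circular-orbit condition $xW'=2W$ has the solution $e=1-y_0x/2+O(x^2)$ for small $x$. Along it, $\lambda^2=W'/2x\to\infty$ and $W''\to2D/b^2>0$. These orbits are stable and prograde, and so are nearby eccentric ones. This proves the criterion (A1).

## Appendix B: Error Bounds for the Hydrogenic Mapping

We use the min-max principle and Sturm oscillation theory [14]. Related comparison theorems in flat space appear in [15].

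### 1. Levels and the comparison operator

Let $\Lambda_k(e)$, $k\ge0$, be the min-max values of $H(e)$ for $0\le e\le1$. They are continuous and nonincreasing, because $\partial_eW=2c^3(ec+as)>0$.

For $e<1$ the essential spectrum starts at $m^2(1-e^2)>0$. A zero of $\Lambda_k$ is therefore a simple eigenvalue, its eigenfunction has $k$ nodes, and $\Lambda_k'<0$ there. At $e=1$, the attractive Coulomb tail makes every $\Lambda_k$ negative. Hence, if $\Lambda_0(0)>0$, each $\Lambda_k$ has exactly one zero $e_k\in(0,1)$.

For $\sigma>0$, let $H_\sigma$ be the Friedrichs realization on $(0,\infty)$ of

$$H_\sigma=-\frac{d^2}{dx^2}+\frac{\sigma^2-\frac14}{x^2}-\frac{2\gamma\mathcal E}x+m^2-\mathcal E^2 .$$

For $\mathcal E>0$ its eigenvalues are $m^2-\mathcal E^2-\gamma^2\mathcal E^2/(k+\frac12+\sigma)^2$ [16]. The $k$th is negative exactly when $\nu>k+\frac12+\sigma$. At $\mathcal E=0$, Hardy's inequality gives $H_\sigma\ge m^2$.

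We write $\mathfrak h$ and $\mathfrak h_\sigma$ for the quadratic forms of $H(e)$ and $H_\sigma$, and put $S=sc/u\in(0,1)$.

### 2. Lower bound in (20)

For smooth, compactly supported $y=r\psi$,

$$\mathfrak h[y]=Q\int_0^{\pi/2}\left[\psi_u^2+\frac{\ell(\ell+1)}{u^2}\psi^2-\frac{\mu^2W}{u^4}\psi^2\right]du .$$

Set $x=Q/z$, $w=cs^2/u^2$, $f=w\psi$ and $Y=xf$. Then

$$\mathfrak h_{\sigma_\ell}[Y]=Q\int_0^\infty\left[f_z^2+\frac{\ell(\ell+1)}{z^2}f^2-\frac{\mu^2\left[(e+az)^2-1-z^2\right]}{z^4}f^2\right]dz .$$

The weight $w$ is chosen so that the last terms of the two forms are equal. Using $du=c^2dz$ and $c^2w^2=S^4$, one integration by parts gives

$$\mathfrak h[y]-\mathfrak h_{\sigma_\ell}[Y]=Q\int_0^{\pi/2}\left[(1-S^4)\psi_u^2+\left(w(c^2w')'+\ell(\ell+1)\frac{1-S^2}{u^2}\right)\psi^2\right]du, \tag{B1}$$

where primes denote $u$-derivatives.

Let $\eta(u)=1/u-\cot u\ge0$. Its derivative $\eta'(u)=\sum_{j\ne0}(u+j\pi)^{-2}$ increases on $[0,\pi)$, with $\eta'(0)=\frac13$ and $\eta'(\pi/2)=1-4/\pi^2<\frac23$. Put $\omega=-w'/w=z+2\eta\ge z$. Then

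$$w(c^2w')'=-S^4(\omega'-2z\omega-\omega^2)\ge-S^4(1+2\eta'-2z^2)>-\tfrac73S^4,$$

$$\frac{1-S^2}{u^2}=4S^2\eta'(2u)\ge\tfrac43S^2 .$$

For $\ell\ge1$, the coefficient of $\psi^2$ in (B1) therefore exceeds $\frac83S^2-\frac73S^4\ge\frac13S^2$. Thus

$$\mathfrak h[y]\ge\mathfrak h_{\sigma_\ell}[Y]+\frac Q3\int_0^{\pi/2}S^2\psi^2\,du. \tag{B2}$$

We also have $\int Y^2dx=\int c^4y^2dr\le\int y^2dr$. The injective map $y\mapsto Y$ is therefore continuous in the form norms, and (B2) extends to the whole form domain.

At $e=0$, Eq. (B2) gives $\Lambda_0(0)>0$, so all levels exist. At $e=e_k$, the form $\mathfrak h$ is nonpositive on the span of the first $k+1$ eigenfunctions. By (B2), $\mathfrak h_{\sigma_\ell}$ is negative definite on the image of that span. Hence $\nu_{k\ell}>k+\frac12+\sigma_\ell$.

### 3. Upper bound in (20)

We now use trial functions supported in $r>Q$. Put

$$r=\sqrt{x^2+Q^2},\qquad t=\frac{dr}{dx}=\sqrt{1-u^2},\qquad y=\sqrt t\,Y(x),\qquad Y\in C_c^\infty(0,\infty).$$

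Since $dt/dx=t(1-t^2)/x$, integration by parts gives

$$\mathfrak h[y]=\int_0^\infty\left[Y_x^2+\left(\tfrac34(1-t^4)+\ell(\ell+1)t^4-\frac{\mu^2t^4W}{u^2}\right)\frac{Y^2}{x^2}\right]dx .$$

Using (18) and $x=Qt/u$, we obtain $\mathfrak h[y]=\mathfrak h_{\sigma_\ell}[Y]+\int\Delta\,Y^2x^{-2}dx$, where

$$\begin{aligned}\Delta={}&-\left[\ell(\ell+1)-\tfrac34\right](1-t^4)-\mu^2(1-e^2)\frac{t^2}{u^2}(1-t^2c^4)\\&+2e\gamma\mu\,\frac tu\left(1-\frac{t^3c^3s}u\right)+(\gamma^2-\mu^2)(1-t^4S^2).\end{aligned}$$

The second term is nonpositive. For the others we use $1-t^4\ge u^2$ and

$$1-\frac{t^3c^3s}u\le(1-t^3)+(1-c^3)+\left(1-\frac su\right)\le\left(\tfrac32+\tfrac32+\tfrac16\right)u^2,$$

$$0\le1-t^4S^2\le(1-t^4)+\tfrac43u^2\le\tfrac73(1-t^4).$$

It follows that

$$\Delta\le-B_\ell u^2+\tfrac{19}3\gamma\mu\,u\le\frac{361\,\gamma^2\mu^2}{36\,B_\ell}.$$

Thus $\mathfrak h[y]\le\mathfrak h_{\sigma_+}[Y]$, with $\sigma_+^2=\sigma_\ell^2+361\gamma^2\mu^2/(36B_\ell)$.

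Whenever $\nu>k+\frac12+\sigma_+$, the min-max principle gives $\Lambda_k(e)<0$, and so $e>e_k$. Therefore $\nu_{k\ell}\le k+\frac12+\sigma_+$. Since $361/36<11$, this completes the proof of (20).

### 4. The $s$-levels

For $\ell=0$, put $x=r-r_*$ and $t=x/r=1-2u/\pi$. Then $H(e)=H_{1/2}+v/x^2$, where

$$v(u)=\mu^2(e^2-1)t^2\,\frac{1-c^4}{u^2}+2e\gamma\mu\,\frac tu\left(1-\frac{tc^3s}u\right)+(\mu^2-\gamma^2)t^2S^2 .$$

Each function of $u$ here is smooth on $[0,\pi/2]$. So for an absolute constant $c_0$,

$$|v|\le c_0\epsilon^2,\qquad |v(u)-v(0)|\le c_0\epsilon^2u .$$

For small $\epsilon$, the operator $H(e)$ lies between the two operators $H_\sigma$ with $\sigma^2=\frac14\pm c_0\epsilon^2$. Hence all levels exist, with $\nu=n+O(\epsilon^2)$ and $1-e^2=O(\epsilon^2)$. In particular,

$$v(0)=2\mu^2(e^2-1)+\frac4\pi e\gamma\mu+\mu^2-\gamma^2=\mu^2-\gamma^2+\frac4\pi\gamma\mu+O(\epsilon^4). \tag{B3}$$

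In the variable $\rho=x\sqrt{m^2-\mathcal E^2}$, the radial equation is

$$-y''+y+\frac v{\rho^2}\,y=\frac{2\nu}\rho\,y,\qquad u=\frac\delta{\rho+2\delta/\pi},\qquad \delta=\frac{e\gamma\mu}\nu=O(\epsilon^2).$$

On $H^1_0(0,\infty)$, with norm squared $\int(y'^2+y^2)\,d\rho$, this reads $(1+\mathcal V)y=\nu\mathcal Ay$. The operator $\mathcal A$ represents the form $2\int y^2\rho^{-1}d\rho$. It is compact, with simple eigenvalues $1,\frac12,\frac13,\dots$. The operator $\mathcal V$ represents $\int vy^2\rho^{-2}d\rho$, and Hardy's inequality gives $\|\mathcal V\|\le4c_0\epsilon^2$.

Let $y_n$ be the normalized eigenfunction of $\mathcal A$ with eigenvalue $1/n$. For normalized $y$ we have $(1-n\mathcal A)y=O(\epsilon^2)$. The operator $1-n\mathcal A$ has a bounded inverse on $y_n^\perp$, so $y=y_n+O(\epsilon^2)$ after a choice of sign. Pairing the equation with $y_n$ gives

$$\nu-n=\frac{\int v\,y_n^2\rho^{-2}d\rho}{2\int y_n^2\rho^{-1}d\rho}+O(\epsilon^4). \tag{B4}$$

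For constant $v$, the exact solution is $\nu=k+\frac12+\sqrt{\frac14+v}=n+v+O(v^2)$. The constant part $v(0)$ therefore enters (B4) with coefficient one.

Finally, $y_n/\rho$ is bounded and decays exponentially, so

$$\int|v-v(0)|\frac{y_n^2}{\rho^2}\,d\rho\le c_0\epsilon^2\int\frac{\delta}{\rho+2\delta/\pi}\,\frac{y_n^2}{\rho^2}\,d\rho=O(\epsilon^2\delta|\ln\delta|)=O(\epsilon^4|\ln\epsilon|).$$

Together with (B3) and (B4), this proves (21).
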